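\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^d}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\scQ}{\mathscr{Q}}
\newcommand{\scV}{\mathscr{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title{Lipschitz decompositions by greedy selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
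Krandel proved that a domain in $\R^{d+1}$ whose boundary is Reifenberg flat and has uniformly bounded beta-squared sums can be cut into Lipschitz graph domains of controlled total surface area. The same paper constructs coverings of bounded overlap when the boundary is only Reifenberg flat or uniformly rectifiable. We give a short, elementary proof of all three results. The pieces are chosen greedily among star-shaped subdomains, and their area is bounded with the Hardy--Littlewood maximal inequality. In all three cases the pieces can be taken disjoint, with a Lipschitz constant that depends only on the dimension.
\end{abstract}

\textbf{Mathematics Subject Classification:} 28A75, 28A78

\section{Introduction}

\subsection{Overview}
We are concerned with cutting a rough domain into pieces of the following kind without creating much new boundary.

\begin{definition}[Lipschitz graph domains]
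A domain in $\R^{d+1}$ is an \textit{$M$-Lipschitz graph domain} if, after a similarity, its boundary is $\{r(\theta)\theta:\theta\in\Sp\}$ for an $M$-Lipschitz function $r:\Sp\to[\frac1{1+M},1]$.
\end{definition}

Jones \cite{Jon90} showed that a simply connected planar domain with boundary of finite length can be cut into such pieces, with $M$ universal and with total boundary length at most a constant times the original length. Bishop \cite{Bi12} gave another proof. Krandel \cite{Kr22} extended the result to higher dimensions under flatness assumptions, which we now recall.

\begin{definition}[beta numbers and Reifenberg flatness]
Let $E\subseteq\R^{d+1}$ be closed, $x\in E$ and $B=B(x,r)$. With $P$ ranging over hyperplanes, put
\begin{align*}
b\beta_E(x,r)&=\inf_P\ \frac1r\max\Big\{\sup_{y\in E\cap B}\dist(y,P),\ \sup_{y\in P\cap B}\dist(y,E)\Big\},\\
\beta^{d,1}_E(B,P)&=\frac1{r^d}\int_0^\infty\sH^d_\infty\{y\in E\cap B:\dist(y,P)>tr\}\,dt,
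\end{align*}
and $\beta^{d,1}_E(B)=\inf_P\beta^{d,1}_E(B,P)$. The set $E$ is \textit{$(\epsilon,d)$-Reifenberg flat} if $b\beta_E(x,r)\le\epsilon$ for all $x\in E$ and $r>0$.
\end{definition}

The main theorem of \cite{Kr22} is the following. There the constant $L_0$ is also allowed to depend on $L$ and $\epsilon$.

\begin{maintheorem}\label{t:A}
There are $\epsilon_0(d),L_0(d)>0$ with the following property. Let $\Omega\subseteq\R^{d+1}$ be a domain with $0\in\partial\Omega$, and suppose that for some $\epsilon\le\epsilon_0$ and $L>0$,
\begin{enumerate}[label=(\roman*),nosep]
\item $\partial\Omega$ is $(\epsilon,d)$-Reifenberg flat,
\item $\sum_{k\ge1}\beta^{d,1}_{\partial\Omega}(B(x,2^{-k}))^2\le L$ for all $x\in\partial\Omega$.
\end{enumerate}
Then there is an Ahlfors $d$-regular, $d$-rectifiable set $\Sigma$ such that $\Omega\cap B(0,1)\setminus\Sigma$ is a disjoint union of $L_0$-Lipschitz graph domains $\Omega_j$, and for every ball $B(y,r)$,
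\[
\sum_j\sH^d(\partial\Omega_j\cap B(y,r))\lesssim_{L,d}r^d .
\]
\end{maintheorem}

Two companion theorems in \cite{Kr22} weaken the hypotheses and allow the pieces to overlap. It is asked there whether the overlap is needed. The last sentence of each statement below shows that it is not.

\begin{maintheorem}\label{t:B}
There are $\epsilon_0(d),L_0(d),A(d)>0$ such that, if $\Omega\subseteq\R^{d+1}$ is a domain, $0\in\partial\Omega$, and $\partial\Omega$ is $(\epsilon_0,d)$-Reifenberg flat, then there are $L_0$-Lipschitz graph domains $\Omega_j\subseteq\Omega$ that cover $\Omega\cap B(0,1)$ with overlap at most $C(d)$ and satisfy
\begin{equation}\label{e:B}
\sum_j\sH^d(\partial\Omega_j\cap B(y,r))\lesssim_d\sH^d(\partial\Omega\cap B(y,Ar))\qquad(y\in\partial\Omega,\ 0<r\le1).
\end{equation}
One may instead take the $\Omega_j$ disjoint, with closures covering $\Omega\cap B(0,1)$.
\end{maintheorem}

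\begin{maintheorem}\label{t:C}
The covering in Theorem \ref{t:B} also exists when $\partial\Omega$ is uniformly $d$-rectifiable rather than Reifenberg flat, with the implicit constant in \eqref{e:B} depending also on the uniform rectifiability constants. So does the disjoint family.
\end{maintheorem}

Since \eqref{e:B} concerns all $r\le1$, we count $\min(1,\diam\partial\Omega)$ among the uniform rectifiability constants. We deduce the three theorems from one statement about arbitrary closed sets.

\begin{definition}[good and bad cubes]\label{def:good}
Fix a closed set $E\subseteq\R^{d+1}$ and $\Lambda>1$. A closed dyadic cube $Q\subseteq\R^{d+1}$, with center $x_Q$ and side $\ell(Q)$, is \textit{good} if $E$ misses $B(x_Q,\Lambda\ell(Q))$, or if there is an affine function $h_Q$ with $|\nabla h_Q|=1$ such that
\[
\big|\dist(\cdot,E)-|h_Q|\big|\le\ell(Q)/\Lambda\quad\text{on }B(x_Q,\Lambda\ell(Q)).
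\]
Otherwise $Q$ is \textit{bad}. We set
\[
\Theta(y,s)=s^d+\sH^d(E\cap B(y,s))+\sum_{Q\text{ bad},\ Q\subseteq B(y,s)}\ell(Q)^d .
\]
\end{definition}

\begin{maintheorem}\label{t:D}
There are $\Lambda,L_0,A>1$, depending only on $d$, such that for every closed $E\subseteq\R^{d+1}$ the set $U=B(0,1)\setminus E$ contains disjoint $L_0$-Lipschitz graph domains $\Omega_j$ whose closures cover $U$ and which satisfy
\begin{equation}\label{e:D}
\sum_j\sH^d(\partial\Omega_j\cap B(y,s))\lesssim_d\Theta(y,As)\qquad(y\in\R^{d+1},\ s>0).
\end{equation}
The same bound holds for a second family of $L_0$-Lipschitz graph domains in $U$, which covers $U$ with overlap at most $C(d)$.
\end{maintheorem}

The proofs in \cite{Kr22} combine the David--Toro parameterization \cite{DT12}, estimates on its derivative, corona decompositions, and a higher-dimensional traveling salesman theorem. None of these is used here. Our proofs of Theorems \ref{t:A}, \ref{t:B} and \ref{t:D} need only textbook facts. Theorem \ref{t:C} also uses the bilateral weak geometric lemma \cite{DS93}, to count bad cubes.

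The closest other construction is that of Mourgoglou and Tolsa \cite{MT24}, who use a corona construction to split a corkscrew domain with uniformly rectifiable boundary into disjoint starlike Lipschitz domains and a buffer region. Several of our ingredients have earlier sources. Slanted cuts through Whitney cubes appear in \cite{Jon90,Kr22}. Finding a visible part of the boundary through the maximal function of a projected measure is an idea of David and Jerison \cite{DJ90}. The bottom-up modification of a cover in Section \ref{sec:area} is a version of the Frostman-type argument of Azzam and Villa \cite{AV21}. Lemma \ref{l:content} is a variant of the familiar fact that bilaterally flat sets separate space; compare \cite[Part II]{DS93}. Lemma \ref{l:param} is essentially known \cite{To95,DT12}, and its proof uses approximating level sets in the spirit of \cite{HW07,Na18}.

\subsection{Outline of the paper and of the proofs}
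Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:visible} we assign to a Whitney cube $W$ a star-shaped domain $D_W$, which is roughly the part of a thin column below $W$ that can be seen from a ball around $W$. In Section \ref{sec:D} we select disjoint domains $D_W$ from large to small, as in the Vitali covering lemma. The uncovered Whitney cubes lie near a selected boundary or a bad cube, and we cut them into convex polytopes of finitely many shapes.

To bound the area we follow vertical lines down a column. A line stays visible until it reaches $\partial U$ or a bad cube, unless it first runs alongside $\partial U$ for a long time. The maximal inequality shows that few lines do this, except in columns where $\partial U$ has excess area, and those columns are paid for by the excess. Sections \ref{sec:A} and \ref{sec:BC} deduce Theorems \ref{t:A}, \ref{t:B} and \ref{t:C} by estimating $\Theta$.

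\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and basic definitions}
Put $n=d+1$. We choose $K$ large in terms of $d$, then an integer $N$ large in terms of $K$, and set $\Lambda=N^8$. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $d$, and not on $K$ or $N$. The constants in $\lesssim$ and $\simeq$ may depend on $K$ and $N$ too, so in the end they also depend only on $d$.

Fix a closed set $E$, and let $U=B(0,1)\setminus E$ and $\delta=\dist(\cdot,\R^n\setminus U)$. The \textit{Whitney cubes} are the maximal dyadic cubes $V$ with $N^4\ell(V)\le\min_V\delta$. They tile $U$, and
\begin{equation}\label{e:whitney}
N^4\ell(V)\le\delta\le3N^4\ell(V)\quad\text{on }V.
\end{equation}

We use the following fact from linear algebra. Let $h,h'$ be affine functions with unit gradients. If $\{h=0\}$ meets $B(x,R)$ and $|h'|\le b$ on $\{h=0\}\cap B(x,2R)$, then for one choice of sign
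\begin{equation}\label{e:affine}
|h'\mp h|+R\,|\nabla h'\mp\nabla h|\le Cb\quad\text{on }B(x,2R).
\end{equation}
Indeed, the component of $\nabla h'$ tangent to $\{h=0\}$ is $O(b/R)$.

\subsection{Stars}
An \textit{$M$-star} is a union of open convex sets, all containing one ball $B(x,\rho)$ and contained in $B(x,M\rho)$.

\begin{lemma}\label{l:star}
An $M$-star is an $M$-Lipschitz graph domain. Its boundary is rectifiable and Ahlfors $d$-regular, with constants depending on $M$ and $d$. A ball of radius $s$ meets at most $C(M,\lambda,d)$ disjoint $M$-stars of diameter at least $s/\lambda$.
\end{lemma}
\begin{proof}
Normalize so that $x=0$ and $\rho=1/M$. The Minkowski functionals of the convex sets are $M$-Lipschitz, and hence so is their infimum $g$. The star is $\{g<1\}$, and $1\le g\le M$ on $\Sp$. So $r=1/g$ is the required radial function, and $\theta\mapsto r(\theta)\theta$ is bi-Lipschitz. If a star of diameter at least $s/\lambda$ contains $z\in B(y,s)$, then it contains the convex hull of $z$ and its inner ball. It therefore fills a definite proportion of $B(y,2s)$.
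\end{proof}

\subsection{Good cubes}
Suppose $Q$ is bad and $\ell=\ell(Q)$. Then $E$ meets $B(x_Q,\Lambda\ell)$, and
\begin{equation}\label{e:bad}
b\beta_E(x,t)\ge\frac1{20\Lambda^2}\quad\text{for all }x\in E\cap B(x_Q,2\Lambda\ell)\text{ and }10\Lambda\ell\le t\le20\Lambda\ell .
\end{equation}
Otherwise the signed distance to an approximating plane would serve as $h_Q$. In particular, an $(\epsilon,d)$-Reifenberg flat set with $\epsilon<1/(20\Lambda^2)$ has no bad cubes.

Near a good Whitney cube, $\delta$ is almost concave. This treats $E$ and the unit sphere together.

\begin{lemma}\label{l:concave}
Let $x$ lie in a good Whitney cube $V$, and let $r=\delta(x)$. There is a concave $1$-Lipschitz function $\varphi$, with $\varphi(x)>0$ and with a supergradient of length one at $x$, such that
\[
|\delta-\varphi|\le r/\Lambda\quad\text{on }\{\varphi\ge0\}\cap B(x,N^2r).
\]
In particular, on any segment in $B(x,N^2r)$ that contains $x$ and on which $\delta>r/\Lambda$, the function $\delta$ is within $r/\Lambda$ of a concave function.
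\end{lemma}
\begin{proof}
On the closed unit ball, $\delta(y)=\min(\dist(y,E),1-|y|)$. By \eqref{e:whitney}, $B(x,N^2r)\subseteq B(x_V,\Lambda\ell(V)/4)$. If $E$ misses $B(x_V,\Lambda\ell(V))$, take $\varphi(y)=1-|y|$. Otherwise take $\varphi(y)=\min(h_V(y),1-|y|)$, with the sign of $h_V$ chosen so that $h_V(x)>0$. On a segment as in the statement $\varphi$ cannot vanish, so it stays positive.
\end{proof}

\begin{lemma}\label{l:content}
Let $\zeta\in E$ and $s>0$. Let $F$ be the union of $E$ and the boundaries of the bad cubes contained in $B(\zeta,s)$. Then $\sH^d_\infty(F\cap B(\zeta,s))\ge cs^d$.
\end{lemma}
\begin{proof}
Take a dyadic length $\ell$ with $s/(20n)<\ell\le s/(10n)$, and a dyadic cube $Q_0\ni\zeta$ of side $\ell$. If $Q_0$ is bad, its boundary has enough content. Otherwise put $h=h_{Q_0}$. Let $I$ be a segment of length $2n\ell$, perpendicular to $\{h=0\}$, with midpoint in $\{h=0\}\cap B(\zeta,\ell)$. It suffices to show that every such $I$ meets $F$, for then a projection of $F\cap B(\zeta,s)$ contains a $d$-disc of radius $\ell/2$.

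Suppose $I$ misses $F$. A dyadic cube of side at most $\ell$ that meets $I$ lies in $B(\zeta,s)$ and cannot contain $I$. So $I$ meets its boundary, and the cube is good. Let $\scQ$ consist of those such cubes $Q$ with $\dist(Q,E)\le4n\ell(Q)$. This family contains all cubes of side $\ell$ meeting $I$, and the parents of its smaller members. If $Q,Q'\in\scQ$ intersect and belong to equal or consecutive generations, then \eqref{e:affine} gives
\begin{equation}\label{e:sign}
\nabla h_Q=\pm\nabla h_{Q'}+O(1/\Lambda),\qquad h_Q=\pm h_{Q'}+O(\ell(Q)/\Lambda)\ \text{ on }Q.
\end{equation}
The cubes of side $\ell$ compare with $h$ in the same way. Orient these to agree with $h$, and orient each smaller cube to agree with its parent. Intersecting cubes of one generation have intersecting parents. By induction on the generation, the sign in \eqref{e:sign} is therefore always $+$.

For $x\in I$, consider the cubes $Q\in\scQ$ with $x\in Q$ and $\ell(Q)\le\dist(x,E)$. They exist, they occupy consecutive generations, and they satisfy $|h_Q(x)|\ge\ell(Q)/2$. By \eqref{e:sign}, the numbers $h_Q(x)$ all have the same sign. This sign is locally constant on $I$. But at the two endpoints of $I$ it is the sign of $h$, a contradiction.
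\end{proof}

\section{Visible domains}\label{sec:visible}
Let $G$ be $U$ with the bad Whitney cubes removed. A Whitney cube $W$ is \textit{admissible} if $B(x_W,\delta(x_W)/2)\subseteq G$. For such a cube, write $r=\delta(x_W)$ and $w=\ell(W)$, so that $N^4w\le r\le3N^4w$. Let $\varphi$ be given by Lemma \ref{l:concave} at $x_W$, with unit supergradient $\nu$. Choose $e\in\{\pm e_1,\dots,\pm e_n\}$ with $\nu\cdot e\ge1/\sqrt n$. When discussing $W$ we translate, permute and reflect the coordinates $y=(y',y_n)$ so that $x_W=0$ and $e=e_n$. We write $\pi(y)=y'$.

\begin{definition}[visible domains]
The set of \textit{visible} points is
\[
Z_W=\{z\in B(0,3nr):\conv(\{z\}\cup B(0,r/N))\subseteq G\}.
\]
Define the column $\sC_W=\{y:|y'|_\infty<w/2,\ y_n<0\}$, the cone $\Gamma=\{v:|v'|_\infty<v_n/N^2\}$, and
\[
D_W=\sC_W\cap\bigcup\{z+\Gamma:z\in Z_W\text{ is the center of a Whitney cube}\}.
\]
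\end{definition}

\begin{proposition}\label{p:visible}
Let $W$ be admissible.
\begin{enumerate}[label=(\roman*),nosep]
\item $D_W$ is a $CN^4$-star contained in $Z_W$. It contains the box $T=\sC_W\cap\{y_n>-r/8\}$, and it contains the segment $[z,x_W)$ for each $z\in D_W$.
\item If $z\in Z_W\cap\sC_W$, then $\dist(z,D_W)\le\delta(z)$.
\item There is a finite set of hyperplanes, depending only on $d$ and $N$, that cuts the unit cube into open convex \emph{cells} with the following property. When the cells are carried to any Whitney cube by translation and dilation, each is contained in $D_W$ or disjoint from it.
\end{enumerate}
\end{proposition}

Clearly $B(0,r/2)\subseteq Z_W$, and if $z$ is visible then so is every point of $\conv(\{z\}\cup B(0,r/N))$. Suppose that $z$ is visible and $z+\Gamma$ meets $\sC_W$. Then $|z'|\le Cr/N^2$, and so
\begin{equation}\label{e:cone}
z_n<u_n\le0,\quad|u'-z'|\le N^{-3/2}(u_n-z_n)\quad\Longrightarrow\quad u\in Z_W,
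\end{equation}
because the ray from $z$ through $u$ crosses $\{y_n=0\}$ inside $B(0,r/N)$. In particular, $D_W\subseteq Z_W$. The next lemma lets us replace a distant apex by a nearby one.

\begin{lemma}\label{l:round}
Let $z\in Z_W$, and let $y\in\sC_W\cap(z+\Gamma)$ lie in a Whitney cube $V$. If $y_n-z_n\ge2N^3\ell(V)$, then $V\cap\sC_W\subseteq D_W$.
\end{lemma}
\begin{proof}
Let $u$ be the center of a Whitney cube containing $y-N^3\ell(V)e$. By \eqref{e:whitney}, $u$ is within $C\ell(V)$ of that point. Hence $V\subseteq u+\Gamma$. Also $u_n<0$, $u_n-z_n\ge(y_n-z_n)/3$ and $|u'-z'|\le C(y_n-z_n)/N^2$. So $u$ is visible by \eqref{e:cone}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:visible}]
(i) The center $z_0$ of a Whitney cube containing $-re/4$ is visible, and $T\subseteq z_0+\Gamma$ because $w\le r/N^4$. Consider one of the convex sets $\sC_W\cap(z+\Gamma)$ making up $D_W$. If it is not contained in $T$, it has a point $y$ with $y_n\le-r/8$. It then contains $\sC_W\cap(y+\Gamma)$, and hence the open lower half of $W$. So $D_W$ is a union of open convex subsets of $B(0,3nr)$, each containing that half cube. This gives (i).

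(ii) Let $y=z+\delta(z)e/2$. If $y\in\sC_W$, then $y\in D_W$ by Lemma \ref{l:round} and \eqref{e:whitney}. If not, $[z,y]$ meets $T$.

(iii) Let $V$ be a Whitney cube meeting $D_W$. Since $\delta\le Cr$ on $Z_W$, we have $\ell(V)\le Cw$. By Lemma \ref{l:round}, either $V\cap D_W=V\cap\sC_W$, or every apex $z$ whose cone meets $V\cap\sC_W$ lies within $3N^3\ell(V)$ of $V$. Such an apex is the center of a dyadic cube with side between $\ell(V)/4$ and $4\ell(V)$. So, once $V$ is rescaled to the unit cube, the faces of the relevant cones lie in a fixed finite list of hyperplanes. The same is true of the faces of $\sC_W$ that meet $V$, since they lie in dyadic hyperplanes of scale $w/2\ge c\ell(V)$.
\end{proof}

Two visible domains that meet must come close at the scale of the smaller one.

\begin{lemma}\label{l:meet}
Let $W,W'$ be admissible, with $\ell(W)\le\ell(W')$, $D_W\cap D_{W'}\ne\varnothing$ and $W\not\subseteq D_{W'}$. Then there is $q\in\partial D_{W'}$ with $\delta(q)\simeq\ell(W)$ and $|q-x_W|\lesssim\ell(W)$.
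\end{lemma}
\begin{proof}
Take $z\in D_W\cap D_{W'}$. Let $a(t)$ and $b(t)$ move at unit speed from $z$ straight to $x_W$ and $x_{W'}$, and put $\rho(t)=\delta(z)+t$. Since $z$ is visible for both cubes, $a(t)$ and $b(t)$ lie in $G$, and $\delta\ge\max(\delta(z)-t,\,t/(3nN))$ at both. Hence, with $\kappa=1/(7nN)$,
\[
\kappa\rho(t)\le\delta(a(t)),\,\delta(b(t))\le\rho(t).
\]
Let $t_0$ be the first time at which $a$ or $b$ reaches its endpoint. For $t\le t_0$ let $m(t)$ be the minimum of $\delta$ on the segment $[a(t),b(t)]$. If $m(t)\ge\kappa\rho(t)/4$, then Lemma \ref{l:concave}, applied at $a(t)$, improves this to $m(t)\ge(\kappa-2/\Lambda)\rho(t)\ge\kappa\rho(t)/2$. As $m(0)=\rho(0)$, continuity gives $m(t_0)\ge\kappa\rho(t_0)/2$.

Now $\rho(t_0)\ge\min(\delta(x_W),\delta(x_{W'}))\ge r/3$, where $r=\delta(x_W)$. So the set $W\cup[x_W,a(t_0)]\cup[a(t_0),b(t_0)]$ lies in $B(x_W,Cr)$, and $\delta\simeq r$ on it. This set is connected, is not contained in $D_{W'}$, and contains $b(t_0)\in\overline{D_{W'}}$. It therefore meets $\partial D_{W'}$.
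\end{proof}

\section{The proof of Theorem \ref{t:D}}\label{sec:D}

\subsection{The Lipschitz decomposition}

\begin{definition}[Lipschitz decomposition]\label{def:decomp}
List the admissible cubes in order of nonincreasing side length. Select a cube $W$ if $D_W$ is disjoint from the domains of all cubes selected before it. Call the selected cubes $W_j$, and write $D_j=D_{W_j}$, $r_j=\delta(x_{W_j})$ and $w_j=\ell(W_j)$. Let $\scV$ be the set of Whitney cubes that are not contained in any one $D_j$.

The \textit{disjoint family} consists of the $D_j$ and those cells of cubes in $\scV$ that miss every $D_j$. The \textit{covering family} consists of the $D_j$ and the interiors of the cubes $2V$, $V\in\scV$.
\end{definition}

By Proposition \ref{p:visible}, all these sets are $L_0$-stars in $U$ for some $L_0\lesssim1$, since the cells have finitely many shapes. The first family is disjoint, and its closures cover $U$. The second covers $U$ with bounded overlap. It remains to prove \eqref{e:D}, and the key estimate is the following.

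\begin{proposition}\label{p:pack}
For all $y$ and $s$, $\ \sum\{r_j^d:r_j\le s,\ D_j\cap B(y,s)\ne\varnothing\}\lesssim\Theta(y,2\Lambda s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:D}, assuming Proposition \ref{p:pack}]
We have $\diam D_j\simeq r_j$. By Lemma \ref{l:star}, boundedly many $D_j$ with $r_j>s$ meet $B(y,s)$, and each has boundary area $\lesssim s^d$ there. Hence
\begin{equation}\label{e:Dj}
\sum_j\sH^d(\partial D_j\cap B(y,s))\lesssim\Theta(y,2\Lambda s).
\end{equation}
In either family, the pieces coming from $V\in\scV$ contribute $\lesssim\min(\ell(V),s)^d$ to \eqref{e:D}, and they contribute only if $2V$ meets $B(y,s)$. Boundedly many such $V$ have $\ell(V)>s$. Consider the others.

If $V$ is not admissible, there is a bad cube of side $\simeq\ell(V)$ within distance $\lesssim\ell(V)$ of $V$. Each bad cube arises in this way from boundedly many $V$.

If $V$ is admissible, then $D_V$ meets some $D_j$ with $w_j\ge\ell(V)$, by the selection rule. (If $V$ was selected, take $D_j=D_V$.) Lemma \ref{l:meet} gives a point $q_V\in\partial D_j$, and Lemma \ref{l:star} gives
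\[
\ell(V)^d\lesssim\sH^d\big(\partial D_j\cap B(q_V,\delta(q_V)/2)\big).
\]
These balls have bounded overlap, since each of their points $z$ satisfies $\dist(z,V)\lesssim\delta(z)\simeq\ell(V)$.

All these cubes and balls lie in $B(y,A's)$ for some $A'\lesssim1$. Summing, and using \eqref{e:Dj} on that ball, proves \eqref{e:D} with $A=2\Lambda A'$.
\end{proof}

\subsection{Surface area bounds}\label{sec:area}
Say that a ball or cube $H$ is \textit{attached} to $D_W$ if
\[
\diam H\le\delta(x_W)\quad\text{and}\quad\dist(H,D_W)\le\Lambda\diam H.
\]
Its \textit{shadow} is then the set of $p\in\R^d$ with $\dist(p,\pi(H))\le\Lambda\diam H$. By Lemma \ref{l:star}, any $H$ is attached to boundedly many of the disjoint domains $D_j$.

\begin{lemma}\label{l:line}
For each admissible $W$ there is a ball $B_W$ of radius $C_1w$, with $C_1=C_1(d)\ge1$, that is attached to $D_W$ and has the following property. Let $p\in\R^d$ with $|p|_\infty<w/2$, and put $\gamma(t)=(p,-t)$. Then one of the following holds.
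\begin{enumerate}[label=(\alph*),nosep]
\item The point $p$ is in the shadow of a bad cube attached to $D_W$.
\item There is $t_1>0$ such that $\gamma(t_1)\in\overline U$, $\ \dist(\gamma(t_1),D_W)\le\rho:=\delta(\gamma(t_1))\le w$, and
\[
\rho/2\le\delta(\gamma(t))\le2\rho,\qquad\dist(\gamma(t),\R^n\setminus B_W)>5\rho\qquad\text{for }t_1\le t\le t_1+K\rho/2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f(t)=\delta(\gamma(t))$. Let $t_1$ minimize $t+Kf(t)$ over $t\ge0$, and let $\rho=f(t_1)$. Then
\begin{equation}\label{e:growth}
f(t)\ge\rho+(t_1-t)/K\qquad(t\ge0).
\end{equation}

We first locate $t_1$. The concave $1$-Lipschitz function $\varphi(\gamma(t))$ is at least $r/2$ at $t=0$, and is at most $2r-t/\sqrt n$ by the choice of $e$. So it has a zero $\tau_p\in[r/2,2\sqrt n\,r]$, and on $[0,\tau_p]$ we have
\begin{equation}\label{e:tau}
\varphi(\gamma(t))\ge\frac{\tau_p-t}{4\sqrt n},\qquad|f(t)-\varphi(\gamma(t))|\le r/\Lambda .
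\end{equation}
Comparison with $t=\tau_p$ gives $t_1+K\rho\le\tau_p+Kr/\Lambda$. Taking $K\ge8\sqrt n$, we deduce from \eqref{e:tau} that $t_1\ge\tau_p-2Kr/\Lambda$. Thus $[t_1,t_1+K\rho]\subseteq[\tau_p-w/2,\tau_p+w/2]$. The first inequality in \eqref{e:tau} also shows that $p\mapsto\tau_p$ is $4\sqrt n$-Lipschitz. So for a suitable $C_1(d)$, the ball $B_W=B(-\tau_0e,C_1w)$ satisfies the last inequality in (b) for every $p$. It is attached to $D_W$ because $\tau_0\le CN^4w$.

Next we check visibility. Let $t_2$ be the first $t\in[0,t_1]$ for which $f(t)>0$ and the closed ball $\overline B(\gamma(t),f(t)/4)$ meets a bad Whitney cube. If there is no such time, let $t_2=t_1$. Admissibility gives $t_2>0$. We claim that $\gamma(t)$ is visible for $t<t_2$. This is clear if $t\le r/4$. If $t>r/4$, a point of $\conv(\{\gamma(t)\}\cup B(0,r/N))$ lies within $2\lambda r/N$ of $\gamma((1-\lambda)t)$ for some $\lambda\in[0,1]$. By \eqref{e:growth}, $f((1-\lambda)t)$ is positive and at least $\lambda r/(4K)$. So for $N\ge32K$ the point lies in one of the closed balls above, and hence in $G$. This proves the claim. Proposition \ref{p:visible}(ii) and continuity now give
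\[
\dist(\gamma(t_2),D_W)\le f(t_2).
\]

If a bad Whitney cube $Q$ is met at time $t_2$, then $f(t_2)/(4N^4)\le\ell(Q)\le2f(t_2)/N^4$ by \eqref{e:whitney}, and (a) holds.

Otherwise $t_2=t_1$. If $\rho=0$, then (b) holds. If $\rho>0$, then $\gamma(t_1)$ lies in a good Whitney cube. By \eqref{e:growth}, $f\ge\rho/2$ on $[t_1-K\rho,t_1+K\rho/2]$, and $f(t_1-K\rho)\ge2\rho$. By Lemma \ref{l:concave}, $f$ is within $\rho/\Lambda$ of a concave function on this interval. That function is larger at $t_1-K\rho$ than at $t_1$, so it decreases after $t_1$. Hence $f\le2\rho$ on $[t_1,t_1+K\rho/2]$, which is (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pack}]
It suffices to bound $\sum_{j\in J}w_j^d$, where $J$ is a finite set of the indices in question. Put $B^*=B(y,2\Lambda s)$ and $\Theta^*=\Theta(y,2\Lambda s)$, which we may assume is finite. Every set attached to $D_j$, $j\in J$, lies in $B^*$. Let $F$ be the union of $(E\cup\Sp)\cap B^*$ and the boundaries of the bad cubes in $B^*$. Then $\sH^d(F)\lesssim\Theta^*$. Define the \textit{mass} of a ball to be the $d$-th power of its radius. Cover $F$ by countably many open balls of radius less than $\min_Jw_j$ and total mass $m_0\lesssim\Theta^*$.

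We modify this cover by running through $J$ in order of nondecreasing $w_j$. Write $B_j=B_{W_j}$. If the balls of the current cover that are contained in $B_j$ have total mass more than twice that of $B_j$, we replace them all by $B_j$. Otherwise we do nothing. The result is still a cover of $F$, and a replacement lowers the total mass by at least the mass of $B_j$. So the balls that ever appear in the cover have total mass at most $2m_0$. Let $\mathscr H$ consist of these balls and the bad cubes in $B^*$. We claim that
\begin{equation}\label{e:charge}
w_j^d\lesssim\sum\{(\diam H)^d:H\in\mathscr H\text{ is attached to }D_j\}\qquad(j\in J).
\end{equation}
Each $H$ is attached to boundedly many $D_j$, so summing \eqref{e:charge} proves the proposition.

If a replacement occurs at step $j$, then \eqref{e:charge} holds because $B_j\in\mathscr H$. Suppose it does not, and consider the cover at that step. All its balls have radius at most $C_1w_j$. For each of its balls that is contained in $B_j$, place the mass of the ball at the projection of its center. This defines a measure $\mu$ on $\R^d$ with $\mu(\R^d)\le2(C_1w_j)^d$.

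Take $p$ with $|p|_\infty<w_j/2$ that is not in the shadow of any $H\in\mathscr H$ attached to $D_j$. Then Lemma \ref{l:line}(b) holds. We have $\rho>0$, since otherwise $\gamma(t_1)\in F\cap\overline{D_j}$, and a ball of the cover containing this point would be attached to $D_j$ and would shadow $p$. Consider the points $z_i=\gamma(t_1+10i\rho)$ for $0\le i\le K/20$. A ball of the cover that meets $B(z_i,3\rho)$ has radius at most $\rho$, since a larger one would again be attached and would shadow $p$. It therefore lies in $B(z_i,5\rho)\subseteq B_j$.

Each $B(z_i,3\rho)$ contains a ball of radius $\rho$ centered on $\partial U\subseteq E\cup\Sp$. In that ball $F$ has content at least $c\rho^d$. This is clear if the center is on $\Sp$, and is Lemma \ref{l:content} otherwise. The balls $B(z_i,5\rho)$ are disjoint and have the same projection, so
\[
\mu(B(p,5\rho))\ge cK\rho^d .
\]
By the weak $(1,1)$ inequality for the Hardy--Littlewood maximal function of $\mu$, the set of such $p$ has measure at most $CK^{-1}w_j^d$. Here $C$ depends only on $d$, and we fix $K\ge2C$. The shadows of the attached sets then cover at least half of the cube $\{|p|_\infty<w_j/2\}$, and \eqref{e:charge} follows.
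\end{proof}

\section{The proof of Theorem \ref{t:A}}\label{sec:A}
Let $E=\partial\Omega$. We take $\epsilon_0<1/(20\Lambda^2)$ small and may assume $\epsilon=\epsilon_0$. There are no bad cubes, so Lemma \ref{l:content} gives
\begin{equation}\label{e:lower}
\sH^d_\infty(E\cap B(\zeta,s))\ge cs^d\qquad(\zeta\in E,\ s>0).
\end{equation}
Hypothesis (ii) is needed only for the rectifiability of $E$ and the upper bound on its measure.

\begin{lemma}\label{l:param}
For $\zeta_0\in E$ and $0<r<1/100$, the set $E\cap B(\zeta_0,r/10)$ is contained in the image of a $d$-disc of radius $r/2$ under an $e^{C(L+1)}$-Lipschitz map.
\end{lemma}
\begin{proof}
For $\zeta\in E$ and $t\le1/2$, put $b(\zeta,t)=\beta^{d,1}_E(B(\zeta,t))+\epsilon t$. Then $b\le C\epsilon$ by (i). Also $\int_0^{1/2}b(\zeta,t)^2\,dt/t\le C(L+1)$ by (ii), since shrinking a ball by a bounded factor increases $\beta^{d,1}_E(\cdot,P)$ by at most a bounded factor. Let $h_{\zeta,t}$ be a signed distance to a plane $P$ with $\beta^{d,1}_E(B(\zeta,t),P)\le b(\zeta,t)$.

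We first compare these planes, as in \cite[Lemma 2.16]{AS18}. Suppose two planes both satisfy $\beta^{d,1}_E(B(\zeta,t),\cdot)\le b\le C\epsilon$. By Chebyshev's inequality and \eqref{e:lower}, the points of $E\cap B(\zeta,t)$ within $Cbt$ of both planes form a set of content at least $ct^d$. Such a set is not contained in a thin neighborhood of a $(d-1)$-plane. So it contains $d+1$ points, each at distance at least $ct$ from the affine span of the preceding ones. By \eqref{e:affine}, the two signed distances agree up to sign and an error $O(bt)$ on $B(\zeta,t)$. Consequently, on $B(\zeta,t)$,
\begin{equation}\label{e:compare}
|h_{\zeta,t}|=\dist(\cdot,E)+O(\epsilon t),\qquad h_{\zeta',t'}=\pm h_{\zeta,t}+O(b(\zeta,t)\,t)
\end{equation}
whenever $B(\zeta',t')\subseteq B(\zeta,t)$ and $t'\ge t/40$.

Let $\mathcal O=\{(x,t):\dist(x,E)<t<1/100\}$. Let $(\zeta_i,t_i)$ run over the pairs in which $t_i\le1/50$ is dyadic and $\zeta_i$ belongs to a fixed maximal $t_i$-separated subset of $E$. Take a smooth partition of unity $\{\theta_i\}$ on $\mathcal O$, with $\theta_i$ supported in $B(\zeta_i,4t_i)\times(t_i/2,2t_i)$ and with derivatives of order $k\le2$ bounded by $Ct_i^{-k}$. Near each point of $\mathcal O$ put
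\[
H=\sum_i\pm\,\theta_i\,h_{\zeta_i,t_i},
\]
with signs chosen so that the gradients of the affine functions nearly agree. This defines $H$ locally up to an overall sign. If $\zeta\in E$, $|x-\zeta|<t$ and $h=\pm h_{\zeta,20t}$ has the matching sign, then \eqref{e:compare} gives, at $(x,t)$,
\begin{equation}\label{e:H}
t^{-1}|H-h|+|\nabla H-\nabla h|+|\partial_tH|+t|\nabla^2H|\le Cb(\zeta,20t)\le C\epsilon .
\end{equation}
Here $\nabla$ acts in $x$. So the hypersurface $S_t=\{x:H(x,t)=0\}$ lies within $C\epsilon t$ of $E$. In the cylinder of radius $t/2$ and height $t$ centered at $\zeta$, with axis parallel to $\nabla h$, it is a $C\epsilon$-Lipschitz graph over the base passing within $C\epsilon t$ of $\zeta$.

Consider the equation
\[
\dot x=-\partial_tH\,\frac{\nabla H}{|\nabla H|^2},
\]
which does not depend on the sign of $H$. Its flow preserves $\{H=0\}$, so it carries the surfaces $S_t$ onto one another, at speed at most $C\epsilon$. The trajectory with $x(r)=x\in S_r$ therefore converges as $t\to0$ to a point $\Phi(x)\in E$, and $|x(t)-\Phi(x)|\le C\epsilon t$. A tangent vector $v(t)$ carried by the flow stays orthogonal to $\nabla H$. Hence
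\[
\Big|\frac d{dt}\log|v|\Big|=\frac{|\partial_tH|\,|\nabla^2H(v,v)|}{|\nabla H|^2|v|^2}\le C\,\frac{b(\Phi(x),20t)^2}t
\]
by \eqref{e:H}. Integrating, we find that the flow maps $S_r\to S_t$, and so also $\Phi$, are $e^{C(L+1)}$-Lipschitz on the closed graph piece $S$ of $S_r$ around $\zeta_0$.

Finally, let $\zeta\in E\cap B(\zeta_0,r/10)$. For small $t$, take a point of $S_t$ within $t$ of $\zeta$ and flow it to time $r$. It arrives at some $x\in S$ with $|\Phi(x)-\zeta|\le2t$. Since $\Phi(S)$ is compact, it contains $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Lemma \ref{l:param} and a covering argument, $E$ is rectifiable and $\Theta(y,As)\lesssim_Ls^d$ for all $y$ and all $s\le2$. Let $\{\Omega_j\}$ be the disjoint family of Definition \ref{def:decomp}. Its members lie in $B(0,1)$, so \eqref{e:D} gives $\sum_j\sH^d(\partial\Omega_j\cap B(y,s))\lesssim_Ls^d$ for every ball. Put
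\[
\Sigma=\overline B(0,1)\setminus\bigcup_j\Omega_j=\Sp\cup\big(E\cap B(0,1)\big)\cup\bigcup_j\partial\Omega_j .
\]
This set is compact, rectifiable and upper Ahlfors regular. For lower regularity, let $x\in\Sigma$ and $s\le2$. If $\delta(x)\ge s/4$, then $x$ is on the boundary of a cell or a domain $D_j$ of diameter $\gtrsim\delta(x)$, and Lemma \ref{l:star} applies. If $\delta(x)<s/4$, then $B(x,s/2)$ either meets $\Sp$, or lies in $B(0,1)$ and contains a ball of radius $s/4$ centered on $E$. In the latter case we use \eqref{e:lower}. In all cases $\sH^d(\Sigma\cap B(x,s))\gtrsim s^d$.

Each $\Omega_j$ is connected and misses $\partial\Omega$, so it is contained in $\Omega$ or disjoint from it. Those contained in $\Omega$ have union $\Omega\cap B(0,1)\setminus\Sigma$.
\end{proof}

\section{The proofs of Theorems \ref{t:B} and \ref{t:C}}\label{sec:BC}
In both cases we apply Theorem \ref{t:D} to $E=\partial\Omega$ and keep, from either family, the members contained in $\Omega$. It only remains to show that $\Theta(y,Ar)\lesssim\sH^d(E\cap B(y,Ar))$ for $y\in E$ and $r\le1$.

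\begin{proof}[Proof of Theorem \ref{t:B}]
For $\epsilon_0<1/(20\Lambda^2)$ there are no bad cubes. Lemma \ref{l:content} then gives $(Ar)^d\lesssim\sH^d(E\cap B(y,Ar))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
We use the bilateral weak geometric lemma \cite[Theorem I.2.4]{DS93}. It states that if $E$ is uniformly $d$-rectifiable and $\eta>0$, then for all $y\in E$ and $s>0$ the set
\[
\{(x,t):x\in E\cap B(y,s),\ 0<t<\min(s,\diam E),\ b\beta_E(x,t)\ge\eta\}
\]
has $\sH^d\times\frac{dt}t$ measure at most $C(\eta,E)s^d$. Take $\eta=1/(20\Lambda^2)$, and allow constants to depend on the uniform rectifiability constants. By \eqref{e:bad}, each bad cube $Q$ with $20\Lambda\ell(Q)<\diam E$ gives a set of such pairs $(x,t)$ of measure $\gtrsim\ell(Q)^d$, and these sets have bounded overlap. There are boundedly many larger bad cubes in each generation. So the bad cubes in $B(y,s)$ satisfy $\sum\ell(Q)^d\lesssim s^d$. By Ahlfors regularity, $\Theta(y,Ar)\lesssim r^d\lesssim\sH^d(E\cap B(y,Ar))$.
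\end{proof}

\end{document}
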